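\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\xc}{x_{\mathrm{c}}}
\newcommand{\xct}{\tilde{x}_{\mathrm{c}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Arctic curves of the four-vertex model: a short proof]{A short proof
of the arctic curve theorem for the four-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arctic curve of the four-vertex model with scalar-product boundary
conditions was determined by Burenev, Colomo, Maroncelli, and Pronko, whose
proof rests on the asymptotic theory of Hahn polynomials. We give a short,
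self-contained proof that needs no asymptotics of special functions. Each
column of the lattice is described by a spectral projection of an explicit
tridiagonal matrix. Freezing outside the curve follows from Markov's
inequality for one high power of this matrix, and disorder inside from the
limits of its fixed powers. The ferroelectric and anti-ferroelectric
interfaces are obtained together, on all vertical lines at once, and with
exponentially small probability of error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lattice model with fixed boundary conditions may split, on large scales,
into frozen and disordered regions, separated by an arctic curve. The
classical examples are the circle for domino tilings of the Aztec diamond
\cite{JPS}, and the ellipse for lozenge tilings of a hexagon, or boxed plane
partitions \cite{CLP}.

The hexagon has been studied in several ways. Cohn, Larsen, and Propp solved
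a variational problem \cite{CLP}. Johansson identified the distribution on a
section of the hexagon with a discrete log-gas with Hahn weight \cite{J}.
Its asymptotics were obtained by Riemann--Hilbert analysis in \cite{BKMM},
and its moments were studied in \cite{Le}. One may also apply steepest
descent to a double contour integral \cite{P}, or use the general theory of
discrete log-gases \cite{BGG}.

The work closest to ours is that of Gorin \cite{G}, who applied a method of
Borodin and Olshanski \cite{BO}. The correlation kernel is viewed as a
spectral projection of the Hahn difference operator, and one takes the limit
of the operator rather than of its eigenfunctions. This gives the local
statistics. Outside the ellipse it shows that the density tends to $0$ or
$1$, but gives no rate, and so does not exclude sparse defects.

The present paper concerns the four-vertex model \cite{LPW} with
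scalar-product boundary conditions, which is related to boxed plane
partitions by a non-local bijection \cite{B}. Its arctic curve was found by
Burenev, Colomo, Maroncelli, and Pronko \cite[Thm.~1]{BCMP}, both
heuristically, by the Tangent Method \cite{CS}, and rigorously. Their proof
writes the Emptiness Formation Probability (EFP) as a gap probability of a
Hahn log-gas, reduces its anti-ferroelectric analogue (AFP) to it by a second
bijection, and then takes the position of the edge of the log-gas from
\cite{BKMM}.

We show that the difference operator alone is enough. Markov's inequality for
a power of the operator, of order proportional to the size of the lattice,
excludes all defects. The argument is the same for void and for saturated
regions, and so covers both kinds of interface.

\subsection{The model}
Let $M\geq L>N\geq1$. Each of the four edges at a vertex
$(n,m)\in[1,L]\times[1,M]$ of the square lattice is thick or thin. A vertex
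must be of type $a$ (no thick edge), of type $b$ (only the two vertical edges
are thick), or of type $c$ (only the south and east edges, or only the west
and north edges, are thick). The thick boundary edges are the $N$ leftmost
ones on the south side and the $N$ rightmost ones on the north side.

A configuration thus consists of $N$ disjoint up-right paths, none of which
makes two horizontal steps in a row. Each path visits $M+L-N$ vertices and
turns $2(L-N)$ times. Hence, whatever positive weights the three types are
given, the Gibbs measure $\PP$ is uniform.

By \emph{line} $n$ we mean the vertices of abscissa $n$. By \emph{column}
$p$, $0\leq p\leq L$, we mean the horizontal edges between abscissae $p$ and
$p+1$. We shall see that no thick edge of column $p$ is higher than $h_p$,
where
\begin{equation}
h_p=M-|p-L+N|,\qquad r_n=\max(h_{n-1},h_n).
\end{equation}
The vertices with $m>r_n$ form two triangular corners, which are the same in
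all configurations.

\subsection{Statement of the problem}
Fix real numbers $\cM\geq\cL>\cN>0$, and let
\[
L=\lceil\cL\ell\rceil,\qquad M=\lceil\cM\ell\rceil,\qquad
N=\lceil\cN\ell\rceil,\qquad \ell\to\infty.
\]
A quantity $q\geq0$ is \emph{exponentially small} if
$\limsup\ell^{-1}\log q<0$. An event has \emph{overwhelming probability} if
the probability of its complement is exponentially small.

To identify the arctic curve in the rectangle $[0,\cL]\times[0,\cM]$, we have
to prove two things: at a macroscopic distance outside the curve there is not
a single defect, and inside it no macroscopic vertical stretch is frozen.

\subsection{Main result}
For $x\in[0,\cL]$, let
\begin{multline}\label{eq:z}
z_\pm(x)=\frac{\cM\cN(\cL-2x)+(\cM+\cN)\cL x}{\cL^2}\\
\pm\frac{2\sqrt{\cM\cN(\cL-\cN)(\cM-\cL)(\cL-x)x}}{\cL^2},
\end{multline}
and let
\[
\xc=\frac{(\cM-\cL)(\cL-\cN)}{\cM-\cL+\cN},\qquad
\xct=\frac{(\cM-\cL)\cN}{\cM-\cN},
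\]
so that $0\leq\xc<\cL-\cN<\cL-\xct\leq\cL$.

\begin{theorem}\label{thm}
The upper half of the arctic curve is the graph of the continuous function
\begin{equation}\label{eq:f}
f(x)=\begin{cases}
z_+(x), & x\in[0,\xc],\\
\cL-\cM-\cN-x+2z_+(x), & x\in[\xc,\cL-\xct],\\
\cL-\cN-x+z_+(x), & x\in[\cL-\xct,\cL],
\end{cases}
\end{equation}
and the lower half is the graph of $g(x)=\cM-f(\cL-x)$, with
$f-g\geq z_+-z_-$. More precisely, let $\varepsilon>0$ and $x_n=(n-1)/\ell$.
With overwhelming probability, the following holds for all $n=1,\dots,L$.
\begin{enumerate}
\item[(i)] A vertex $(n,m)$ with $m\geq(f(x_n)+\varepsilon)\ell$ is of type
$c$ if $\xc<x_n<\cL-\xct$ and $m\leq r_n$. In all other cases, such a vertex
is of type $a$ if $n\leq L-N$, and of type $b$ if $n>L-N$.
\item[(ii)] Every stretch of vertices $(n,m),\dots,(n,m')$ with
$g(x_n)\ell\leq m$, $m'\leq f(x_n)\ell$, and $m'-m\geq\varepsilon\ell$
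contains both a vertex of type $c$ and a vertex of another type.
\end{enumerate}
\end{theorem}

The region below the graph of $g$ is described by (i) after a rotation of the
lattice by $\pi$, see Sect.~\ref{sec:sym}.

\begin{remark}
The first two lines of \eqref{eq:f} are the arcs $\Gamma_1$ and $\Gamma_2$ of
\cite[Thm.~1]{BCMP}, and the third is the arc $\Gamma_3$ of that paper.
There the curve is located through EFP and AFP, the probabilities that all
vertices $(\lceil x\ell\rceil,m)$ with
$y\ell\leq m\leq r_{\lceil x\ell\rceil}$ are of type $a$, or of type $c$. Let
$\cM>\cL$ and $0<x<\cL$, so that $g(x)<f(x)$. On the respective arcs, these
probabilities tend to $1$ for $y>f(x)$, by \textup{(i)}, and to $0$ for
$y<f(x)$, by \textup{(ii)}.
\end{remark}

We add three comments. First, apart from textbook linear algebra and
probability, the proof uses only the Lindstr\"om--Gessel--Viennot lemma and
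the conjugation of partitions. It needs no formula for an orthogonal
polynomial, no normalization constant, no equilibrium measure, and no contour
integral.

Second, the exact identities below are known in substance, and we prove them
to keep the paper self-contained. Prop.~\ref{prop:code} is a form of the
correspondence with plane partitions \cite{B,BCMP}. Props.~\ref{prop:gas},
\ref{prop:K}, and \ref{prop:local}(b) go back to \cite{J,BO,G}. Our
contribution is the use of the bound in Prop.~\ref{prop:local}(a), together
with a way of reading a column, Prop.~\ref{prop:code}(b), that yields all
arcs at once. That bound exploits the locality of powers of a band matrix, a
familiar source of decay estimates \cite{DMS,BBR}. For general free-fermion
chains, the same criterion for void and saturated regions is derived by a WKB
approximation in \cite{ZFG}.

Third, the Tracy--Widom fluctuations discussed in \cite{BCMP} are not part of
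the theorem, and we do not address them.

In Sect.~\ref{sec:prop} we encode each column by a set of particles. In
Sect.~\ref{sec:proof} we prove Thm.~\ref{thm}. The two combinatorial
statements of Sect.~\ref{sec:prop} are verified in the Appendix.

\section{Some properties of the model}\label{sec:prop}

\subsection{Four-vertex model and non-intersecting walks}
Number the paths $j=1,\dots,N$ from the left. Path $j$ crosses the columns
$p$ with $j\leq p<j+L-N$, at heights that we denote by $m_j(p)$. Put
\begin{gather*}
s=M-L+1,\qquad T_p=p+M-L+N,\\
I_p=\{v\in\mathbb{Z}:\ \max(N,p)\leq v\leq\min(M,T_p)\}.
\end{gather*}
We call the elements of $I_p$ \emph{sites}. The sites of the form
$m_j(p)+j-1$ are \emph{holes}. The others are \emph{particles}, and $V_p$
denotes their set.

\begin{proposition}\label{prop:code}
\textup{(a)} The map sending a configuration to $(V_0,\dots,V_L)$ is a
bijection onto the sequences of sets $V_p=\{v_1(p)<\dots<v_s(p)\}$ such that
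\[
v_k(0)=N+k-1,\qquad v_k(L)=L+k-1,\qquad v_k(p)-v_k(p-1)\in\{0,1\}.
\]

\textup{(b)} Assign a segment of length $1$ to each particle of $I_p$, and a
segment of length $2$ to each hole. Stack them in the order of their sites,
with the top of the stack at height $h_p+1$. Then the bottom is at height
$|p-N|$, and the heights of the thick edges of column $p$ are exactly the
midpoints of the segments of length $2$.
\end{proposition}

The proof is in App.~\ref{app}. For example, let $(L,M,N)=(4,5,2)$, $p=2$,
$m_1(2)=4$, and $m_2(2)=1$. The sites are $2,3,4,5$, the holes are $2$ and
$4$, and the segments are $[0,2]$, $[2,3]$, $[3,5]$, $[5,6]$.

\subsection{Rotation symmetry}\label{sec:sym}
The rotation $(n,m)\mapsto(L+1-n,M+1-m)$ preserves the vertex types and the
measure $\PP$. It sends path $j$ to path $N+1-j$, and therefore acts on holes
and particles by
\begin{equation}\label{eq:rot}
(p,v)\mapsto(L-p,M+N-v).
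\end{equation}
It carries the segment of a site to the segment of its image. Note also that
$z_-(x)=\cM+\cN-z_+(\cL-x)$.

\subsection{The distribution of a column}
Let $\Delta(V)$ be the product of $v'-v$ over all pairs $v<v'$ in $V$.

\begin{proposition}\label{prop:gas}
For $0\leq p\leq L$ and $V\subset I_p$ with $|V|=s$, the probability
$\PP(V_p=V)$ is proportional to $\Delta(V)^2\prod_{v\in V}w(v)$, where
\[
w(v)=\frac{1}{(v-N)!\,(v-p)!\,(M-v)!\,(T_p-v)!}.
\]
\end{proposition}

The proof is again in App.~\ref{app}. The number of particles and the form of
the weight are the same in all columns, so that no distinction of cases will
be needed.

\section{Arctic curve via a tridiagonal matrix}\label{sec:proof}

\subsection{Spectral representation}
Fix a column $p$, and let
\[
B(v)=(M-v)(T_p-v),\qquad D(v)=(v-N)(v-p),\qquad E=(M-L)(M+1).
\]
Both $B$ and $D$ are non-negative on $I_p$. Moreover, $B$ vanishes at the top
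site and $D$ at the bottom one. Define a symmetric tridiagonal matrix $H$,
indexed by $I_p$, by
\begin{equation}\label{eq:H}
H_{vv}=\frac{B(v)+D(v)-E}{\ell^2},\qquad
H_{v,v+1}=H_{v+1,v}=-\frac{\sqrt{B(v)D(v+1)}}{\ell^2}.
\end{equation}
Let $K$ be the orthogonal projection onto the span of the eigenvectors of $H$
with eigenvalue $\leq0$. For $J\subset I_p$, let $K_J$ be the corresponding
principal submatrix.

\begin{proposition}\label{prop:K}
For every $J\subset I_p$,
\[
\PP(J\subset V_p)=\det K_J,\qquad \PP(J\cap V_p=\varnothing)=\det(1-K_J).
\]
In particular, $K_{vv}$ is the probability that the site $v$ is a particle.
\end{proposition}

\begin{proof}
Consider the operator
\[
(G\phi)(v)=B(v)[\phi(v)-\phi(v+1)]+D(v)[\phi(v)-\phi(v-1)].
\]
It acts on functions on $I_p$, since values outside $I_p$ have zero
coefficient. From $w(v)B(v)=w(v+1)D(v+1)$ we get
$\ell^2H=w^{1/2}(G-E)w^{-1/2}$.

The quadratics $B$ and $D$ are monic, and $D-B=(2M-L)v+\mathrm{const}$. Hence
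\[
Gv^k=e_kv^k+\text{lower powers},\qquad e_k=k(2M-L+1-k).
\]
So $G$ is triangular in the basis $v^k$, $0\leq k<|I_p|$. Its eigenvalues
$e_k$ increase strictly in this range, because
$|I_p|-1\leq\min(M-N,M-L+N)\leq M-L/2$. Since $e_{s-1}=E$, the range of $K$
consists of the functions $w^{1/2}\phi$, with $\phi$ a polynomial of degree
less than $s$.

Write $K=UU^{\mathsf T}$, where the $s$ columns of $U$ are an orthonormal
basis of this range. The minor of $U$ with rows in $V$ is proportional to
$\Delta(V)\prod_{v\in V}w(v)^{1/2}$. By the Cauchy--Binet formula the squares
of these minors sum to $1$, so by Prop.~\ref{prop:gas} they equal
$\PP(V_p=V)$. The same formula gives, for a diagonal matrix
$t=\operatorname{diag}(t_v)$,
\[
\mathbb{E}\prod_{v\in V_p}(1+t_v)=\det\bigl(U^{\mathsf T}(1+t)U\bigr)
=\det(1+tK).
\]
The coefficient of $\prod_{v\in J}t_v$ gives the first claim. Setting
$t_v=-1$ on $J$ and $t_v=0$ elsewhere gives the second.
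\end{proof}

\subsection{The density of particles}
Let $\ell\to\infty$ along any sequence, with $v\in I_p$, $p/\ell\to x$, and
$v/\ell\to z$. Then $z$ lies between
\[
u_-(x)=\max(\cN,x)\qquad\text{and}\qquad u_+(x)=\min(\cM,x+\cM-\cL+\cN).
\]
After division by $\ell^2$, the quantities $B(v)$, $D(v)$, and $E$ tend to
\[
\cB=(\cM-z)(x+\cM-\cL+\cN-z),\quad \cD=(z-\cN)(z-x),\quad \cE=\cM(\cM-\cL).
\]
Near $v$, the diagonal entries of $H$ are thus close to $\beta$, and the
adjacent entries are close to $-\alpha$, where
\[
\beta=\cB+\cD-\cE,\qquad \alpha=\sqrt{\cB\cD}.
\]
All the asymptotic analysis we need is contained in the next statement.

\begin{proposition}\label{prop:local}
\textup{(a)} If $\beta>2\alpha$, then $K_{vv}$ is exponentially small. If
$\beta<-2\alpha$, then $1-K_{vv}$ is exponentially small.

\textup{(b)} If $|\beta|<2\alpha$, then
$K_{vv}\to\pi^{-1}\arccos\bigl(\beta/(2\alpha)\bigr)\in(0,1)$.
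\end{proposition}

\begin{proof}
Let $\mu$ be the probability measure that gives mass $\psi(v)^2$ to the
eigenvalue of $\psi$, as $\psi$ runs over an orthonormal eigenbasis of $H$.
Then
\[
\int t^k\,\mathrm{d}\mu(t)=(H^k)_{vv},\qquad \mu\bigl((-\infty,0]\bigr)=K_{vv}.
\]

(a) Choose $\rho$ with $2\alpha<\rho<|\beta|$. By continuity there is
$\gamma>0$ such that, for large $\ell$, each row of $H-\beta$ with index
within $\gamma\ell$ of $v$ has absolute sum at most $\rho$. Let
$k=2\lfloor\gamma\ell/2\rfloor$. As $H$ is tridiagonal, only these rows enter
$((H-\beta)^k)_{vv}$, which is therefore at most $\rho^k$. By Markov's
inequality,
\[
\mu\{t:\ |t-\beta|\geq|\beta|\}\leq(\rho/|\beta|)^k.
\]
The set on the left contains $(-\infty,0]$ if $\beta>0$, and $(0,\infty)$ if
$\beta<0$.

(b) Here $\alpha>0$, so $u_-<z<u_+$. For fixed $k$, the entry $(H^k)_{vv}$
therefore tends to the same entry for the doubly infinite matrix with
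constant diagonals $-\alpha,\beta,-\alpha$, namely
$\pi^{-1}\int_0^\pi(\beta-2\alpha\cos\theta)^k\,\mathrm{d}\theta$. The entries
of $H$, and hence the supports of the measures $\mu$, are uniformly bounded.
So $\mu$ converges weakly to the law of $\beta-2\alpha\cos\theta$, with
$\theta$ uniform on $[0,\pi]$. This law has no atoms, and gives the stated
mass to $(-\infty,0]$.
\end{proof}

\begin{remark}
Suppose that a probability depends on indices such as $p$ and $v$, and is
exponentially small along every sequence on which the rescaled indices
converge. Then its maximum over the indices is exponentially small: otherwise
we could choose the worst indices and pass to a convergent subsequence. The
same holds for the sum over polynomially many indices. We refer to this
argument as \emph{compactness}.
\end{remark}

\subsection{Void and saturated regions}
We now determine which case of Prop.~\ref{prop:local} occurs where. We have
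\begin{equation}\label{eq:ellipse}
\begin{split}
\beta^2-4\alpha^2&=(\cD-\cB+\cE)^2-4\cD\cE\\
&=\bigl[(2\cM-\cL)z-(\cM-\cN)x-\cM\cN\bigr]^2-4\cE(z-\cN)(z-x)\\
&=\cL^2z^2-2\cL^2z_0z+\bigl[(\cM-\cN)x+\cM\cN\bigr]^2-4\cE\cN x\\
&=\cL^2(z-z_-)(z-z_+),
\end{split}
\end{equation}
where $z_0(x)$ is the first fraction in \eqref{eq:z}.

The function $z_0$ is affine, with $z_0(0)=\cM\cN/\cL\in[\cN,\cM-\cL+\cN]$
and $z_0(\cL)=\cM+\cN-z_0(0)\in[\cL,\cM]$. As $u_-$ is convex and $u_+$
concave, $u_-\leq z_0\leq u_+$ throughout. At $z=u_\pm$ we have $\alpha=0$, so
\eqref{eq:ellipse} is non-negative there. It follows that
\[
u_-\leq z_-\leq z_+\leq u_+.
\]

For $z\in(z_-,z_+)$ we have $|\beta|<2\alpha$. For $z\in(z_+,u_+]$ we have
$|\beta|>2\alpha$, so $\beta$ does not vanish, and has the sign of
\begin{equation}\label{eq:sign}
\beta\big|_{z=u_+}=\begin{cases}
(\cM-\cL+\cN)(x-\xc), & x\leq\cL-\cN,\\
(\cM-\cN)(\cL-\xct-x), & x\geq\cL-\cN.
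\end{cases}
\end{equation}
Accordingly, we set $\sigma(x)=2$ if $\xc<x<\cL-\xct$, and $\sigma(x)=1$
otherwise.

\begin{proposition}\label{prop:column}
Let $\delta>0$, and let $\ell\to\infty$ along a sequence with $p/\ell\to x$.
With overwhelming probability:
\begin{enumerate}
\item[(a)] the segments of all sites $v\geq(z_++\delta)\ell$ have length
$\sigma(x)$;
\item[(b)] every interval of at least $\delta\ell$ sites within
$[(z_-+\delta)\ell,(z_+-\delta)\ell]$ contains both a particle and a hole.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Props.~\ref{prop:K} and \ref{prop:local}(a),
\eqref{eq:sign}, and compactness.

For (b), Prop.~\ref{prop:local}(b), applied to convergent subsequences, gives
$\eta>0$ such that $\eta\leq K_{vv}\leq1-\eta$ on the stated range, for large
$\ell$. Let $J$ be one of the $O(\ell^2)$ intervals in question. The
eigenvalues of $K_J$ lie in $[0,1]$, and $t\leq e^{t-1}$, so
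\[
\det K_J\leq e^{-\tr(1-K_J)}\leq e^{-\eta\delta\ell},\qquad
\det(1-K_J)\leq e^{-\tr K_J}\leq e^{-\eta\delta\ell}.
\]
We conclude by Prop.~\ref{prop:K}.
\end{proof}

\subsection{Arctic curve}
It remains to convert sites into heights. Let $h(x)=\cM-|x-\cL+\cN|$ be the
limit of $h_p/\ell$. Substituting $h$, $u_+$, and $\sigma$ on the four
intervals cut out by $\xc$, $\cL-\cN$, and $\cL-\xct$, we see that
\eqref{eq:f} is the single formula
\begin{equation}\label{eq:key}
f=h-\sigma\,(u_+-z_+).
\end{equation}
At the two contact abscissae $x=\xc$ and $x=\cL-\xct$, \eqref{eq:sign} shows
that $u_+$ is a root of \eqref{eq:ellipse}, so $u_+=z_+$. Thus $f=h$ at these
points, and $f$ is well defined and continuous.

\begin{proof}[Proof of Thm.~\ref{thm}]
By compactness it suffices to treat a single line $n$, with $x_n\to x$. We
write $f,g,z_\pm,u_+,\sigma$ for the values at $x$, and put
$\delta=\varepsilon/13$. We may assume that the conclusions of
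Prop.~\ref{prop:column} hold in columns $n-1$ and $n$, and also in column
$L-n$ of the rotated configuration.

In columns $n-1$ and $n$, the segments of the sites $v\geq(z_+-\delta)\ell$
have total length at most $[\sigma(u_+-z_+)+4\delta+o(1)]\ell$. Those of the
sites $v>(z_++\delta)\ell$ have total length at least
$[\sigma(u_+-z_+)-2\delta-o(1)]\ell$. By Prop.~\ref{prop:code}(b) and
\eqref{eq:key}, the segment of a site $v$ therefore lies
\begin{equation}\label{eq:top}
\begin{aligned}
&\text{above } (f-4\delta-o(1))\ell &&\text{if } v\geq(z_+-\delta)\ell,\\
&\text{below } (f+2\delta+o(1))\ell &&\text{if } v\leq(z_++\delta)\ell.
\end{aligned}
\end{equation}
By the rotation symmetry, in column $n$ it also lies
\begin{equation}\label{eq:bottom}
\begin{aligned}
&\text{below } (g+4\delta+o(1))\ell &&\text{if } v\leq(z_-+\delta)\ell,\\
&\text{above } (g-2\delta-o(1))\ell &&\text{if } v\geq(z_--\delta)\ell.
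\end{aligned}
\end{equation}
All segments have length at least $1$, and $\delta$ is arbitrary. So the
second lines of \eqref{eq:top} and \eqref{eq:bottom} give $f-g\geq z_+-z_-$.

(i) Call a vertex \emph{uncovered} if no thick horizontal edge meets its line
at its height or above. Its vertical edges then agree with the north boundary
edge of that line. So it is of type $a$ if $n\leq L-N$, and of type $b$
otherwise. By Prop.~\ref{prop:code}(b), all vertices with $m>r_n$ are
uncovered.

Now let $(f(x_n)+\varepsilon)\ell\leq m\leq r_n$. If $x$ is a contact abscissa,
then $f(x)=h(x)$, and there is no such $m$ for large $\ell$. Otherwise
$\sigma(x_n)=\sigma$ for large $\ell$. By \eqref{eq:top} and
Prop.~\ref{prop:column}(a), every segment in columns $n-1$ and $n$ that
reaches height $m$ or more has length $\sigma$. If $\sigma=1$, the vertex
$(n,m)$ is uncovered. If $\sigma=2$, each column $p\in\{n-1,n\}$ has thick
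edges at all the heights $h_p,h_p-2,\dots$ that are at least $m$. Since
$|h_n-h_{n-1}|=1$, one of these edges is at height $m$, and $(n,m)$ is of
type $c$.

(ii) The interval $[m+5\delta\ell,m'-5\delta\ell]$ has length at least
$3\delta\ell$. It lies within the stack of column $n$, because $f\leq h(x)$
and $g\geq|x-\cN|$. For large $\ell$ it thus contains at least $\delta\ell$
consecutive segments. By the first lines of \eqref{eq:top} and
\eqref{eq:bottom}, their sites lie in $[(z_-+\delta)\ell,(z_+-\delta)\ell]$.
By Prop.~\ref{prop:column}(b), both lengths occur among them.

The midpoint of a segment of length $2$ gives a vertex of type $c$. A segment
$[k,k+1]$ gives two vertices $(n,k)$ and $(n,k+1)$ whose east edges are thin.
If both were of type $c$, both would be west--north turns, and their common
edge would be at once thick and thin. So one of them is of another type.
\end{proof}

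\appendix

\section{Proof of Propositions \ref{prop:code} and \ref{prop:gas}}\label{app}

\begin{proof}[Proof of Prop.~\ref{prop:code}]
(a) The heights $m_j(p)\in[1,M]$ determine the configuration. They are
subject only to
\[
m_j(p-1)<m_j(p),\qquad m_j(p)<m_{j-1}(p-1),
\]
whenever both sides are defined. The first condition forbids two horizontal
steps in a row, and the second keeps paths $j-1$ and $j$ apart on line $p$.
In terms of $\lambda_j(p)=m_j(p)-p-N+2j-1$, they read
\begin{equation}\label{eq:interlace}
\lambda_j(p-1)\leq\lambda_j(p),\qquad \lambda_j(p)\leq\lambda_{j-1}(p-1).
\end{equation}
In both arrays the entry $(j,p)=(N,N)$ is minimal and the entry $(1,L-N)$ is
maximal. So the bounds $1\leq m_j(p)\leq M$ become $0\leq\lambda_j(p)\leq s$.

Set $\lambda_j(p)=0$ for $p<j$, and $\lambda_j(p)=s$ for $p\geq j+L-N$. We
obtain a chain of partitions from $\lambda(0)=\varnothing$ to
$\lambda(L)=(s^N)$ that satisfies \eqref{eq:interlace}. Every such chain
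arises exactly once, since the added values are forced by the second
inequality.

Let $\lambda'_k(p)=\#\{j:\lambda_j(p)\geq k\}$, $1\leq k\leq s$, be the
conjugate partition. Conditions \eqref{eq:interlace} say that each
$\lambda'_k$ grows by $0$ or $1$ at each step. The chains are therefore in
bijection with the families of walks in the statement, through
\[
v_k(p)=p+N-1+k-\lambda'_k(p).
\]

We check that these are the particles. Label the $N+s$ steps of the boundary
of $\lambda(p)$ in the $N\times s$ rectangle by $p,p+1,\dots,T_p$. The steps
in one direction receive the labels $v_k(p)$, and those in the other receive
the labels $p+N+\lambda_j(p)-j$, see \cite[Ch.~I, (1.7)]{M}. Among the latter,
those with $j>p$ fill $[p,N-1]$, those with $j\leq p-L+N$ fill $[M+1,T_p]$,
and the rest equal $m_j(p)+j-1$. Thus the $v_k(p)$ and the holes partition
$I_p$.

(b) The total length of the segments is $2|I_p|-s=h_p+1-|p-N|$. Let
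$d=\max(p-L+N,0)$, so that the top site is $T_p-d$ and $h_p=T_p-2d$. Above
the hole $v=m_j(p)+j-1$ there are $T_p-d-v$ sites, of which $j-1-d$ are
holes. The midpoint of its segment is therefore
\[
h_p-(T_p-d-v)-(j-1-d)=v-j+1=m_j(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:gas}]
We use the Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV} in the following
form. The number of families of $s$ non-intersecting walks, each with $p$
steps in $\{0,1\}$, from $y_1<\dots<y_s$ to $v_1<\dots<v_s$ is
$\det\bigl[\binom{p}{v_i-y_k}\bigr]_{i,k=1}^s$.

Here $y_k=N+k-1$. For $v\in I_p$ we have
\[
\binom{p}{v-y_k}=\frac{p!}{(v-N)!\,(T_p-v)!}
\prod_{i=0}^{k-2}(v-N-i)\prod_{i=0}^{s-k-1}(T_p-v-i).
\]
The two products form a polynomial in $v$ of degree $s-1$. The determinant of
$s$ such polynomials, evaluated at the points of $V$, is a constant multiple
of the Vandermonde determinant. So the number of families from $V_0$ to
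$V_p=V$ is proportional to
\[
\Delta(V)\prod_{v\in V}\frac{1}{(v-N)!\,(T_p-v)!}.
\]
By \eqref{eq:rot}, the number of families from $V_p=V$ to $V_L$ is
proportional to
\[
\Delta(V)\prod_{v\in V}\frac{1}{(M-v)!\,(v-p)!}.
\]
By Prop.~\ref{prop:code}(a), $\PP(V_p=V)$ is proportional to the product of
these two numbers.
\end{proof}

\end{document}
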